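\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Extinction in the two-type Richardson model]{Nearly exponential extinction and vanishing advantage in the two-type Richardson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amir, Elboim and Kozma proved that two Richardson infections with different rates cannot coexist on $\ZZ^2$. We strengthen their theorem in two ways. First, the probability that both types reach distance $n$ is $\exp(-n^{1-o(1)})$. Second, the advantage of the strong type may tend to zero: an advantage of $(\log t)^{-2}$ at time $t$ already rules out coexistence. Neither result uses any regularity of the limit shape. If the limit shape is uniformly curved, as conjectured, then the exponent $2$ is optimal.

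The main step is a Crofton-type argument which shows that a dual path of the geodesic tree is hardly faster than the infection.
\end{abstract}

\maketitle

\section{Introduction}

In the two-type Richardson model of H\"aggstr\"om and Pemantle~\cite{HP98}, two infections compete for the vertices of $\ZZ^2$. Initially the origin is red, a vertex $v_0\ne0$ is blue, and all other vertices are healthy. A red vertex infects each healthy neighbor at rate $1$, a blue vertex does so at rate $\lambda\ge1$, and colors never change. Let $W_t$ and $S_t$ be the red (weak) and blue (strong) sets at time $t\in[0,\infty]$, and let
\[
\mathcal R:=\min\Big(\sup_{x\in W_\infty}\|x\|,\ \sup_{x\in S_\infty}\|x\|\Big)
\]
be the distance reached by the losing type. Coexistence is the event $\mathscr C:=\{\mathcal R=\infty\}$. It has positive probability when $\lambda=1$ \cite{HP98}. Amir, Elboim and Kozma~\cite{AEK} recently proved that $\PP(\mathscr C)=0$ for every $\lambda>1$. Our first result determines the tail of $\mathcal R$ up to a logarithmic factor in the exponent.

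\begin{thm}\label{thm:tail}
For every $\lambda>1$ there are $C,c>0$ such that for all $n\ge2$,
\[
e^{-Cn}\le\PP(\mathcal R\ge n)\le C\exp\big(-cn/\log^{108}n\big).
\]
\end{thm}

The power $108$ has not been optimized. The second result concerns how much stronger blue has to be. We now allow its rate at time $t$ to be $\lambda(t)=1+\alpha(t)$, where $\alpha:[0,\infty)\to(0,\infty)$ is nonincreasing.

\begin{thm}\label{thm:small}
\textup{(a)} Suppose that $\alpha(t)\ge t^{-1/200}$ for all large $t$ and that
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\sqrt{\alpha(t)}}{t}\,dt=\infty .
\end{equation}
Then $\PP(\mathscr C)=0$.

\textup{(b)} There is $C$ such that, for constant rates, $\PP\big(\mathcal R\le e^{C/\sqrt{\lambda-1}}\big)\to1$ as $\lambda\downarrow1$.
\end{thm}

Theorem~\ref{thm:small} is sharp under the curvature hypothesis of Newman~\cite{Newman}. Let $\mathcal B$ be the limit shape of first-passage percolation (FPP) with $\exp(1)$ weights, and let $\mu$ be the norm with unit ball $\mathcal B$. We say that $p$ \emph{supports} $\mu$ at $y$ if $p\cdot y=\mu(y)$ and $p\cdot x\le\mu(x)$ for all $x$. The hypothesis is that for some $c>0$,
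\begin{equation}\label{eq:curv}
p\cdot x\le1-c\|x-y\|^2\quad\text{whenever $x,y\in\partial\mathcal B$ and $p$ supports $\mu$ at $y$.}
\end{equation}

\begin{thm}\label{thm:sharp}
Assume \eqref{eq:curv}.

\textup{(a)} If the integral in \eqref{eq:test} converges, then $\PP(\mathscr C)>0$.

\textup{(b)} There is $c>0$ such that, for constant rates, $\liminf_{\lambda\downarrow1}\PP\big(\mathcal R\ge e^{c/\sqrt{\lambda-1}}\big)>0$.
\end{thm}

For example, let $\alpha(t)=\log^{-a}(t+2)$. Then coexistence is impossible for $0\le a\le2$, and under \eqref{eq:curv} it is possible for $a>2$.

\begin{remark}
The hypothesis \eqref{eq:curv} is used only in Theorem~\ref{thm:sharp}. In particular, Theorems~\ref{thm:tail} and~\ref{thm:small} do not depend on the strict convexity of $\mathcal B$ announced in~\cite{OpenAI}. The proof in~\cite{AEK} does use it, although its authors report that it can be avoided.
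\end{remark}

\subsection{Previous works}

The conjecture that coexistence is possible exactly when the rates are equal goes back to~\cite{HP98}. Coexistence at equal rates was extended to all dimensions by Garet and Marchand~\cite{GM05} and by Hoffman~\cite{Hoffman}. H\"aggstr\"om and Pemantle~\cite{HP00} excluded coexistence for all but countably many $\lambda$. Garet and Marchand~\cite{GM08} showed that the weak type has a stretched exponentially small chance to survive if the strong type casts a shadow of width $t^{1/2+\eta}$ on it at time $t$. Ahlberg, Deijfen and Hoffman~\cite{ADH} settled the half-plane.

The closest work is~\cite{AEK}. It treats a fixed $\lambda>1$, and its perturbation step has an error which is a small negative power of the time scale. We take two ideas from that paper. The first is to move blue out of a thin tunnel by a Mermin--Wagner perturbation (see also \cite{Chatterjee,BC}). The second is to finish by surrounding red with two spirals. We do not use the second order approximation of the FPP ball from~\cite{AEK}. Instead we study a dual path of the geodesic tree, a version of the competition interface of Ferrari and Pimentel~\cite{FP}.

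\subsection{Conventions}

A constant rate is the case of constant $\alpha$. We fix $\Lambda$ with $\lambda(0)\le\Lambda$ and put
\[
\beta(t):=\frac{\alpha(t)}{2+\alpha(t)},
\]
which is nonincreasing and comparable to $\alpha(t)$. The constants $C,c>0$, the implicit constants, and the meaning of ``large $n$'' depend only on $v_0$ and $\Lambda$. We write $\|\cdot\|$ for the Euclidean norm, $\hat x:=x/\mu(x)$, and $B(z,R):=\{x\in\ZZ^2:\mu(x-z)\le R\}$. The infection time of $x$ is $\tau(x)$.

\subsection{Sketch of proof and key propositions}

Consider the tree of red geodesics from the origin, as if blue were absent. From a face next to $v_0$ there is an infinite dual path which avoids this tree. We call it the interface. Each of its edges closes a cycle of the tree around $v_0$. If blue survives it has to cross all these cycles, and after each crossing the tree carries it to the interface.

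The interface is the place where two parts of the red front meet. It could move much faster than red, as the crossing point of a pair of scissors does, and then blue might barely keep up with it. The main step is to exclude this, apart from an event of nearly exponentially small probability. A path crossing argument, in the spirit of Alm and Wierman~\cite{AW}, shows that the passage time from any vertex $x$ to the interface, minus the passage time from the origin, first decreases and then increases. We average over $x$, as in Crofton's formula. It follows that a suitable excess length of the interface hardly grows when we halve the scale at which it is measured. (Monotone distance functions also bound the length of self-expanding curves~\cite{MP}.) The excess is small at the macroscopic scale, and so it is still small at a polylogarithmic scale.

Consequently, at many points of the interface a polylogarithmic lead is enough for blue to run away. To survive without running away, blue must reach each of the corresponding cycles within a short time window. The perturbation argument shows that this has a small probability.

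Let $\mathcal A_n$ be the event that blue is ahead at scale $n$:
\[
\mathcal A_n:=\big\{\exists y\in\ZZ^2:\ n\le\mu(y)\le3n,\ \ \tau(y)\le\mu(y)-\beta(8n)\,n/6\big\}.
\]

\begin{prop}\label{prop:ahead}
If $n$ is a large power of two, then
\[
\PP\big(S_\infty\not\subseteq B(0,3n)\text{ and }\mathcal A_n\text{ fails}\big)\le C\exp\Big(-cn\big(\beta(8n)/\log n\big)^{108}\Big).
\]
\end{prop}

Once blue is ahead, it spirals around red. Whatever the limit shape is, an advantage $\alpha$ lets it complete a turn within $C/\sqrt\alpha$ doublings of time.

\begin{prop}\label{prop:circle}
There is $C_0$ with the following property. Let $n$ be large and let $\beta_k:=\beta(2^{k+3}n)$. Suppose that $\beta_k\ge(2^kn)^{-1/4}$ for all $k\ge0$ and that $\sum_{k=0}^{J-1}\sqrt{\beta_k}\ge C_0$. Then
\[
\PP\big(\mathcal A_n\text{ and }W_\infty\not\subseteq B(0,2^{J+3}n)\big)\le C\sum_{k\ge0}\exp(-c\beta_k^22^kn).
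\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:small} and of the upper bound in Theorem~\ref{thm:tail}]
When both propositions apply, $\PP(\mathcal R>C2^Jn)$ is at most the sum of their bounds. For constant $\lambda$ take $J=\lceil C_0/\sqrt\beta\,\rceil$. This gives the upper bound in Theorem~\ref{thm:tail}. With $\Lambda=2$ and $n$ a power of two comparable to $\beta^{-200}$, it also gives Theorem~\ref{thm:small}(b). In Theorem~\ref{thm:small}(a), condition \eqref{eq:test} provides a finite $J$ for every $n$. The lower bound on $\alpha$ gives the other hypothesis of Proposition~\ref{prop:circle} for large $n$, and makes both bounds tend to zero as $n\to\infty$.
\end{proof}

The propositions are proved in Sections~\ref{sec:ahead} and~\ref{sec:circle}. Section~\ref{sec:lower} contains the lower bound in Theorem~\ref{thm:tail} and the proof of Theorem~\ref{thm:sharp}.

\subsection{Open problems}

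We expect that $\PP(\mathcal R\ge n)\le Ce^{-cn}$, but we were not able to remove the logarithm. Our argument adds up errors from $\log n$ scales, and Gaussian concentration does not make a small error at every scale exponentially unlikely. Sharper lower tail estimates for passage times seem to be needed.

The interface is a planar object, and we prove nothing here for $d\ge3$. It would be interesting to extend Theorems~\ref{thm:tail} and~\ref{thm:small} to higher dimensions, and to prove Theorem~\ref{thm:sharp} without assuming \eqref{eq:curv}.

\section{Preliminaries}

\subsection{Exponential FPP}

Let $X_e$ be i.i.d.\ $\exp(1)$ weights on the edges of $\ZZ^2$. Write $X(H)$ for the total weight of an edge set $H$, and $T(x,y)$ for the least weight of a path from $x$ to $y$. Almost surely the minimizing paths, called geodesics, exist and are unique, and $T(0,x)/\mu(x)\to1$ as $x\to\infty$ \cite{CD,ADH50}. The norm $\mu$ has the symmetries of the lattice, and neighbors are at $\mu$-distance at most $1$.

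We need two quantitative results. For $x\ne0$ and $s>0$,
\begin{gather}
0\le\EE T(0,x)-\mu(x)\le C\|x\|^{1/2}\log(2+\|x\|),\label{eq:alex}\\
\PP\big(|T(0,x)-\EE T(0,x)|\ge s\big)\le C\exp\big(-c\min(s^2/\|x\|,\,s)\big).\label{eq:tal}
\end{gather}
The first is due to Alexander~\cite[Theorem~3.2]{Alexander}. For $s\le c\|x\|$ the second is Talagrand's inequality \cite[Section~8.3]{Talagrand}; see also \cite[Chapter~3]{ADH50}. It extends to $s\le C\|x\|$ by monotonicity, and to larger $s$ by bounding $T$ with the weight of a fixed path.

Define the event
\[
\mathcal G(z,R,s):=\big\{|T(x,y)-\mu(x-y)|\le s\ \text{ for all }x,y\in B(z,R)\big\}.
\]
By \eqref{eq:alex}, \eqref{eq:tal} and a union bound,
\begin{equation}\label{eq:G}
\PP\big(\mathcal G(z,R,s)^c\big)\le Ce^{-cs^2/R}\qquad\text{if } R\ge2 \text{ and } C\sqrt R\log R\le s\le R .
\end{equation}
On this event geodesics are localized. If $B(x,a+s+1)\subseteq B(z,R)$, then
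\begin{equation}\label{eq:exit}
\text{every path from $x$ of weight at most $a$ stays in $B(x,a+s)$,}
\end{equation}
as one sees by considering its first vertex outside this ball.

Finally, put
\[
u(x):=T(0,x),\qquad\Delta(x,y):=u(x)+T(x,y)-u(y)\in[0,2T(x,y)].
\]
We have $\Delta(x,y)\le\Delta(x,w)+\Delta(w,y)$, with equality if $w$ lies on the geodesic from $x$ to $y$. Also $\Delta(w,y)=0$ if $w$ is an \emph{ancestor} of $y$, meaning that it lies on the geodesic from $0$ to $y$.

\subsection{The coupling}

We split the advantage of blue into two halves. One half is a deterministic speed-up, and the other comes from independent clocks which we will perturb. Let $Y_e$ be further i.i.d.\ $\exp(1)$ variables. A vertex that turns red at time $s$ attempts an infection along $e$ at time $s+X_e$. A vertex that turns blue at time $s$ does so at time $s+\sigma_e(s)$, where
\[
\sigma_e(s):=\inf\Big\{r:\ \int_s^{s+r}\Big(1+\frac\alpha2\Big)\ge X_e\ \text{ or }\ \int_s^{s+r}\frac\alpha2\ge Y_e\Big\}.
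\]
The hazard rates add up to $\lambda(t)$, and each edge is used only by its first infected endpoint. Hence this constructs our process. The crossing time $\sigma_e(s)$ is nondecreasing in $s$ and in $Y_e$, and
\begin{equation}\label{eq:sigma}
\min(X_e,Y_e)/\Lambda\le\sigma_e(s)\le(1-\beta(t))X_e\qquad\text{for any }t\ge s+X_e .
\end{equation}
In particular $\tau(y)\le\tau(x)+T(x,y)$ for all $x,y$. So the \emph{lead} $\ell(x):=u(x)-\tau(x)$ is nonnegative and satisfies
\begin{equation}\label{eq:lead}
\ell(y)\ge\ell(x)-\Delta(x,y).
\end{equation}

\begin{lem}\label{lem:lead}
Almost surely the following hold.

\textup{(a)} A vertex is blue if and only if its lead is positive.

\textup{(b)} If $\ell(x)>\Delta(x,y)$ and $u(y)\le t$, then the geodesic from $x$ to $y$ is blue and
\[
\ell(y)\ge\ell(x)-\Delta(x,y)+\beta(t)T(x,y).
\]
\end{lem}

\begin{proof}
(a) If $x$ is red, then $\tau(x)$ is the weight of a path from $0$, so $\ell(x)=0$. Suppose that $x$ is blue and $\ell(x)=0$, and let $x'$ be its first blue ancestor. Then $\ell(x')=0$ by \eqref{eq:lead}. Thus the blue infection path of $x'$ and the geodesic from $0$ to $x'$ are edge-disjoint and take the same time. For each fixed pair of paths this has probability zero.

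(b) For $w$ on the geodesic we have $\ell(w)\ge\ell(x)-\Delta(x,w)\ge\ell(x)-\Delta(x,y)>0$, so $w$ is blue. Moreover $\tau(x)+T(x,y)<u(y)\le t$. Hence \eqref{eq:sigma} applies to each edge, and $\tau(y)\le\tau(x)+(1-\beta(t))T(x,y)$.
\end{proof}

\subsection{The interface}

The geodesics from $0$ form a spanning tree of $\ZZ^2$. Since it has no cycles, every face is the start of an infinite self-avoiding dual path that crosses no edge of the tree. Fix such a path $f_0,f_1,\dots$, depending only on $X$, where the face $f_0$ has $v_0$ as a corner. Let $e_i$ be the edge between $f_{i-1}$ and $f_i$. Adding $e_i$ to the tree creates a cycle $\Gamma_i$, and we let $D_i$ be the closed bounded region that it encloses. Every vertex of $\Gamma_i$ is an ancestor of an endpoint of $e_i$.

The dual path crosses $\Gamma_i$ exactly once. So $f_0,\dots,f_{i-1}$ lie in $D_i$ and the later faces do not. We claim that
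\[
v_0\in D_1\subseteq D_2\subseteq\cdots.
\]
Indeed, the dual path from any face of $D_i$ leaves $D_i$ through $e_i$, so it reaches $f_{i-1}$ inside $D_i$. This part of it crosses neither the tree nor $e_{i+1}$. Hence the face is on the same side of $\Gamma_{i+1}$ as $f_{i-1}$.

For a vertex $x$ define
\[
g_x(i):=\min_{y\in\Gamma_i}\Delta(x,y)=\min_{y\in e_i}\Delta(x,y).
\]
The two minima agree because $\Delta(x,y)\le\Delta(x,w)$ when $w$ is an ancestor of $y$.

\begin{lem}[Unimodality]\label{lem:uni}
If $x\in D_i$ and $y$ is not in the interior of $D_i$, then $g_x(i)\le\Delta(x,y)$. Moreover, for $i\le j$,
\[
x\in D_i\ \Longrightarrow\ g_x(i)\le g_x(j),\qquad\qquad x\notin D_j\ \Longrightarrow\ g_x(i)\ge g_x(j).
\]
\end{lem}

\begin{proof}
The geodesic from $x$ to $y$ meets $\Gamma_i$ at a vertex $w$, and $g_x(i)\le\Delta(x,w)\le\Delta(x,y)$. Taking $y\in e_j$ gives the first implication. If $x\notin D_j$ and $y\in e_i$, then the geodesic from $x$ to $y$ meets $\Gamma_j$, and $g_x(j)\le\Delta(x,y)$ for the same reason.
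\end{proof}

\section{Getting ahead: proof of Proposition~\ref{prop:ahead}}\label{sec:ahead}

In this section $n$ is a large power of two, $\beta:=\beta(8n)$, $\kappa:=10^{-3}$, and $L$ is the power of two with
\begin{equation}\label{eq:L}
(\log n/\beta)^4\le L<2(\log n/\beta)^4 .
\end{equation}
We need to prove the bound $Ce^{-cn/L^{27}}$, so we may assume that $L^{27}\le n$.

Let $R\in[L^5,n]$ be a power of two. Call a vertex $z$ \emph{$R$-regular} if
\begin{enumerate}
\item[(R1)] $\mathcal G(z,R,R/L^2)$ holds;
\item[(R2)] every path from $B(z,R)$ to the complement of $B(z,5R)$ has weight more than $3R$;
\item[(R3)] on every self-avoiding path of $R/L$ edges in $B(z,R)$, fewer than half of the edges have $X_e\le\kappa$.
\end{enumerate}
Let $\mathcal E$ be the event, determined by $X$, that
\begin{enumerate}
\item[(E1)] $\mathcal G(0,20n,n/L^2)$ holds;
\item[(E2)] $X(H)\le3|H|\log n+n/L^2$ for every set $H$ of edges in $B(0,20n)$;
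\item[(E3)] for each such $R$, the vertices of $B(0,3n)$ that are not $R$-regular can be covered by at most $n/(L^2R)$ balls $B(z,11R)$ with $z\in B(0,3n)$.
\end{enumerate}

\begin{lem}\label{lem:E}
We have $\PP(\mathcal E^c)\le Ce^{-cn/L^6}$.
\end{lem}

\begin{proof}
For (E1) use \eqref{eq:G}. Next, $\EE\exp\big(\frac12(X_e-3\log n)^+\big)=1+n^{-3}$. Hence the sum of $(X_e-3\log n)^+$ over $B(0,20n)$ exceeds $n/L^2$ with probability at most $2e^{-n/(2L^2)}$. This handles (E2).

The event $\mathcal G(z,6R,R/L^2)$ implies (R1) and (R2). Condition (R3) fails with probability at most $CR^2(8\sqrt\kappa)^{R/L}\le CR^2e^{-R/L}$. So by \eqref{eq:G} a vertex is irregular with probability at most $Ce^{-cR/L^4}$. Given (R2), condition (R1) can be tested using paths in $B(z,5R)$. Thus regularity depends only on the edges that touch this ball. If (E3) fails for $R$, then there are $k=\lfloor n/(L^2R)\rfloor+1$ irregular vertices in $B(0,3n)$ at mutual $\mu$-distances more than $11R$. Since $R/L^4\ge\log^4n$, this has probability at most $(Cn^2e^{-cR/L^4})^k\le e^{-cn/L^6}$. Now sum over $R$.
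\end{proof}

From now on we assume $\mathcal E$ and parametrize the interface by time. For $t\in[n,2n]$ let $i(t)$ be the largest $i$ such that $u\le t$ at both endpoints of $e_i$. We write $e(t),\Gamma_t,D_t,g_x(t)$ for the objects with index $i(t)$, and fix an endpoint $z_t$ of $e(t)$. Then $u\le t$ on $\Gamma_t$, while the face $f_{i(t)}$ has a corner with $u>t$. Hence, if $|T-\mu|\le\delta$ for all pairs of vertices within distance $2$ of $z_t$, where $\delta\ge1$, then
\begin{equation}\label{eq:tip}
t-C\delta\le u(y)\le t\qquad\text{for both }y\in e(t).
\end{equation}
By (E1), \eqref{eq:exit} and the convexity of $\mathcal B$,
\begin{equation}\label{eq:D}
D_t\subseteq(2n+n/L^2)\mathcal B\qquad\text{and}\qquad|\mu(z_t)-t|\le Cn/L^2 .
\end{equation}

The proposition follows from two lemmas. The first provides many places on the interface from which blue runs away.

\begin{lem}\label{lem:launch}
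On $\mathcal E$ one can choose, using only $X$, at least $n/(9L^4)$ multiples $s$ of $L^4$ in $[n,2n]$, and a vertex $w_s$ for each, with the following properties. The vertex $z_s$ is $L^5$-regular, $T(z_s,w_s)\le3L^4$, and if $w_s$ is blue then $\mathcal A_n$ holds.
\end{lem}

The second says that blue cannot keep a precise timetable. Let $h(t)$ be the first time at which a vertex of $\Gamma_t$ is blue, and put $K:=10L^4/\beta$.

\begin{lem}\label{lem:MW}
Suppose that $\mathcal E$ holds. Let $t_1<\dots<t_N$ be times in $[n,2n]$, determined by $X$, such that $t_{j+1}-t_j\ge5L^5$ and each $z_{t_j}$ is $L^5$-regular. Then
\[
\PP\big(t_j-K<h(t_j)\le t_j\text{ for all }j\ \big|\ X\big)\le Ce^{-cN/L^{22}} .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:ahead}]
On $\mathcal E$, keep every $(5L)$-th time from Lemma~\ref{lem:launch}. This gives $N\ge cn/L^5$ times to which Lemma~\ref{lem:MW} applies. Let $s$ be one of them. If $S_\infty\not\subseteq B(0,3n)$, then by \eqref{eq:D} some vertex of $\Gamma_s$ is blue, and $h(s)\le s$ because $\tau\le u$.

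Suppose that $h(s)\le s-K$, and let $x\in\Gamma_s$ be blue with $\tau(x)\le s-K$. It is an ancestor of some $y\in e(s)$. By Lemma~\ref{lem:lead}, (R1) and \eqref{eq:tip},
\[
\ell(y)\ge\ell(x)+\beta\big(u(y)-u(x)\big)\ge\beta\big(u(y)-\tau(x)\big)\ge\beta(K-L^4)\ge9L^4 .
\]
On the other hand $\Delta(y,w_s)\le2T(y,w_s)\le8L^4$. So $w_s$ is blue by \eqref{eq:lead}, and $\mathcal A_n$ holds.

Thus on $\mathcal E$ the event in the proposition implies the event in Lemma~\ref{lem:MW}. With Lemma~\ref{lem:E} we obtain the bound $Ce^{-cn/L^{27}}$.
\end{proof}

\subsection{The interface is slow: proof of Lemma~\ref{lem:launch}}

Let $\xi$ be an auxiliary uniform point of $\frac12\mathcal B$. Almost surely $p:=\nabla\mu(\xi)$ exists and supports $\mu$ at $\xi$. For $I=[s,t]\subseteq[n,2n]$ put $v_I:=z_t-z_s$, and measure the excess length of the interface on $I$ by
\[
\phi(I):=\EE_\xi\big(p\cdot v_I-|I|\big)^+ .
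\]
Let $a_I:=(\mu(v_I)-|I|)^+$. Then
\begin{equation}\label{eq:phi}
\phi(I)\le a_I,\qquad a_I^2\le C\mu(v_I)\phi(I),\qquad\mu(v_I)\le2|I|+C\phi(I).
\end{equation}
The first bound is clear. For the second, suppose that $\eta:=a_I/\mu(v_I)>0$. With probability at least $c\eta$ we have $\mu(\hat\xi-\hat v_I)\le\eta/2$, and then $p\cdot v_I-|I|\ge a_I/2$. The third bound follows from the second, because $\mu(v_I)>2|I|$ implies $\mu(v_I)\le2a_I$.

We start at the macroscopic scale.

\begin{lem}\label{lem:top}
For every $I=[s,t]\subseteq[n,2n]$ we have $a_I\le Cn/L^2$.
\end{lem}

\begin{proof}
We have $z_s\in D_t$, and $3z_s\notin D_t$ by \eqref{eq:D}. So Lemma~\ref{lem:uni} and (E1) give $g_{z_s}(t)\le\Delta(z_s,3z_s)\le3n/L^2$. By (E1) and \eqref{eq:tip}, $g_{z_s}(t)=\mu(v_I)-|I|+O(n/L^2)$.
\end{proof}

Call a dyadic interval $I=[s,t]$ of length $r\in[L^4,n/L]$ \emph{tame} if $z_s$ is $Lr$-regular and $\mu(v_I)\le2r$. Otherwise call it \emph{wild}.

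\begin{lem}[Bisection]\label{lem:split}
Let $I=[s,t]$ be tame, with length $r$ and halves $I',I''$, and let $R=Lr$. Then
\[
\phi(I')+\phi(I'')\le\phi(I)+\frac{Cr}L+\frac{Cr}{R^2}\,\big|B(z_s,R)\cap(D_t\setminus D_s)\big| .
\]
\end{lem}

\begin{proof}
The error in (R1) is $r/L$. Let $q$ be the midpoint of $I$. We first locate $z_q$. Since $z_s\in D_q$, Lemma~\ref{lem:uni}, (R1) and \eqref{eq:tip} give
\[
g_{z_s}(q)\le g_{z_s}(t)=\mu(v_I)-r+O(r/L)\le r+O(r/L).
\]
So some $y\in e(q)$ has $T(z_s,y)=\Delta(z_s,y)+u(y)-u(z_s)\le2r$. By \eqref{eq:exit}, $\mu(z_q-z_s)\le4r$.

Let $x$ be the lattice point nearest to $z_s-R\xi$. It lies in $B(z_s,R)$, and it takes each value with probability at most $C/R^2$. By (R1) and \eqref{eq:tip}, for $b\in\{s,q,t\}$,
\begin{equation}\label{eq:g}
g_x(b)=u(x)+\mu(R\xi+z_b-z_s)-b+O(r/L).
\end{equation}
We linearize the norm. For any vector $v$, convexity gives
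\[
0\le\mu(R\xi+v)-\mu(R\xi)-p\cdot v\le\psi(R\xi)-\psi(R\xi-v),\qquad\psi(y):=\mu(y+v)-\mu(y).
\]
Here $|\psi|\le\mu(v)$, and the laws of $R\xi$ and $R\xi-v$ are within total variation distance $C\mu(v)/R$. So the right-hand side has mean at most $C\mu(v)^2/R$, which is $O(r/L)$ when $\mu(v)\le4r$.

Let $U:=g_x(q)-g_x(s)$ and $V:=g_x(t)-g_x(q)$. It follows that $\EE_\xi U^+$, $\EE_\xi V^+$ and $\EE_\xi(U+V)^+$ are within $Cr/L$ of $\phi(I')$, $\phi(I'')$ and $\phi(I)$ respectively. By Lemma~\ref{lem:uni}, $U,V\ge0$ if $x\in D_s$, and $U,V\le0$ if $x\notin D_t$. In both cases $U^++V^+=(U+V)^+$. In the remaining case $x\in D_t\setminus D_s$ we use $|U|+|V|\le Cr$, which follows from \eqref{eq:g}.
\end{proof}

Let $\mathcal P_{n/L}$ be the partition of $[n,2n]$ into $L$ equal intervals. For $r>L^4$, obtain $\mathcal P_{r/2}$ from $\mathcal P_r$ by bisecting every tame interval of length $r$. Let $\mathcal P:=\mathcal P_{L^4}$. All tame intervals of $\mathcal P$ have length $L^4$.

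\begin{lem}\label{lem:partition}
We have
\[
\sum_{I\in\mathcal P}a_I+\sum_{I\in\mathcal P\text{ wild}}\mu(v_I)\le Cn\sqrt{\frac{\log n}L}.
\]
\end{lem}

\begin{proof}
Let $\Phi_r:=\sum_{I\in\mathcal P_r}\phi(I)$. By Lemma~\ref{lem:top}, $\Phi_{n/L}\le Cn/L$. Suppose that $\Phi_r\le n$. By \eqref{eq:phi}, the polygonal line through the points $z_s$, where $s$ runs over the endpoints of $\mathcal P_r$, has length at most $Cn$. Hence the union of the balls $B(z_s,R)$, with $R=Lr\le n$, has at most $CnR$ vertices. The sets $D_t\setminus D_s$ are disjoint for different intervals $[s,t]\in\mathcal P_r$. Summing Lemma~\ref{lem:split} therefore gives
\[
\Phi_{r/2}\le\Phi_r+\frac{Cn}L+\frac{Cr}{R^2}\,nR\le\Phi_r+\frac{Cn}L .
\]
By induction $\Phi_r\le Cn\log n/L\le n$ for all $r$. Now \eqref{eq:phi} and the Cauchy--Schwarz inequality give the bound on $\sum a_I$. This also bounds the contribution of the wild intervals with $\mu(v_I)>2|I|$.

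The other wild intervals have $\mu(v_I)\le2|I|$ and an irregular starting point. We bound their total length. Fix a length $r$ and let $R=Lr$. Take the $k\le n/(L^2R)$ balls from (E3) and enlarge their radii to $12R$. If $z_s$ is not $R$-regular, then $s$ lies between the minimum and the maximum of $u$ on one of these balls. Inside each ball, join a minimizer of $u$ to a maximizer by a path of at most $CR$ edges, and let $H$ be the union of these paths. Since $u$ changes by at most $X_e$ across an edge $e$, the union of the $k$ ranges $[\min u,\max u]$ has measure at most $X(H)$. By (E2), $X(H)\le Cn\log n/L^2$. The starting times $s$ are multiples of $r$, so the intervals in question have total length at most $X(H)+kr\le Cn\log n/L^2$. Summing over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:launch}]
For $I=[s,t]\in\mathcal P$, join $z_s$ to $z_t$ by the geodesic if $I$ is tame, and by a path with the fewest edges if $I$ is wild. A tame geodesic has weight at most $\mu(v_I)+|I|/L\le3L^4$. Let $H$ be the union of all these paths, and let $H_0$ be the union of the wild ones. By Lemma~\ref{lem:partition}, (E2) and \eqref{eq:tip}, each of
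\[
X(H_0),\qquad X(H)-n,\qquad 2n-u(z_{2n})
\]
is at most $Cn(\log n)^{3/2}L^{-1/2}$. By \eqref{eq:L} this is at most $\beta n/100$ for large $n$.

Let $y_0,\dots,y_M$ be a self-avoiding path in $H$ from $z_n$ to $z_{2n}$. Write $X_k$ for the weight of the edge $\{y_{k-1},y_k\}$ and put $d_k:=X_k-u(y_k)+u(y_{k-1})\ge0$. Then
\[
\sum_kd_k\le X(H)-u(z_{2n})+u(z_n)\le\beta n/50 .
\]
Call $y_i$ \emph{safe} if $\sum_{i<k\le j}\big(\frac\beta2X_k-d_k\big)\ge0$ for every $j>i$.

Suppose that $y_i$ is safe and blue, and that $u(y_i)\le3n/2$. For all $k$ we have $\tau(y_{k-1})+X_k\le u(z_n)+X(H)\le8n$. So if $y_{k-1}$ is blue, \eqref{eq:sigma} gives $\ell(y_k)\ge\ell(y_{k-1})+\beta X_k-d_k$. By induction all the vertices after $y_i$ have positive lead and are blue, and
\[
\ell(z_{2n})\ge\frac\beta2\sum_{k>i}X_k\ge\frac\beta2\big(u(z_{2n})-u(y_i)\big)\ge\frac{\beta n}5 .
\]
By (E1) and \eqref{eq:D}, the event $\mathcal A_n$ then holds with $y=z_{2n}$.

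It remains to count such vertices, which we do by the rising sun argument. Take the first unsafe $y_i$ and an index $j$ which witnesses this. Then take the first unsafe vertex from $y_j$ onward, and so on. The resulting blocks of edges are disjoint, and they contain every edge that leaves an unsafe vertex. Their total weight is at most $\frac2\beta\sum d_k\le n/25$.

The part of the path up to its first vertex with $u>3n/2$ has weight at least $n/2$. After removing the blocks and $H_0$, weight at least $n/3$ remains. Each remaining edge lies on a tame geodesic and leaves a safe vertex with $u\le3n/2$. Hence at least $n/(9L^4)$ tame intervals $[s,t]$ have such a vertex on their geodesic. We take it as $w_s$.
\end{proof}

\subsection{Mermin--Wagner: proof of Lemma~\ref{lem:MW}}

We perturb only the variables $Y_e$. The cycles $\Gamma_t$ therefore stay fixed, and we know in advance where to perturb.

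\begin{proof}[Proof of Lemma~\ref{lem:MW}]
Put $r=L^4$, $R=L^5$ and $m=L^{22}$, and note that $K+r\le R/4$. Let $Q_j:=B(z_{t_j},R)$. By (R1) and \eqref{eq:tip} we have $|u-t_j|\le2R$ on $Q_j$, so these balls are disjoint. Let $\mathcal F_j$ be generated by $X$, the process up to time $t_j$, and the variables $Y_e$ on edges that touch $S_{t_j}$. Given $\mathcal F_j$, the other $Y_e$ are i.i.d.\ $\exp(1)$. The event $G_j:=\{t_j-K<h(t_j)\le t_j\}$ belongs to $\mathcal F_j$. So it suffices to prove that
\begin{equation}\label{eq:34}
\PP(G\mid\mathcal F_j)\le\tfrac34,\qquad\text{where }G:=G_{j+1}\cap\dots\cap G_{j+m+1}.
\end{equation}
Below, all probabilities are conditional on $\mathcal F_j$, and $o(1)$ is uniform as $n\to\infty$.

Let $F$ be the set of edges inside $Q_{j+1},\dots,Q_{j+m}$ that do not touch $S_{t_j}$. Then $|F|\le CL^{32}$. Put $\delta:=L^{-16}/\log n$, let $Z_e$ be new i.i.d.\ $\exp(1)$ variables, and define
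\[
Y'_e:=\min(Y_e,Z_e/\delta)\ \text{ for }e\in F,\qquad Y_e':=Y_e\ \text{ otherwise.}
\]
Let $G'$ be the event $G$ for the process driven by $(X,Y')$. On $F$ the variables $Y'_e$ are i.i.d.\ $\exp(1+\delta)$. The relative entropy of $\exp(1)$ with respect to $\exp(1+\delta)$ is $\delta-\log(1+\delta)\le\delta^2$. By Pinsker's inequality,
\begin{equation}\label{eq:TV}
|\PP(G)-\PP(G')|\le\delta\sqrt{|F|}=o(1).
\end{equation}

We now show that $\PP(G\cap G')=o(1)$. Let $\mathcal Y$ be the event that on every self-avoiding path of $r$ edges of $F$, fewer than half of the edges have $Y_e\le\kappa$. As for (R3), $\PP(\mathcal Y^c)\le C|F|e^{-r}=o(1)$. Fix $Y$ for which $G\cap\mathcal Y$ holds. Let $x^*$ be the first vertex of $\Gamma_{t_{j+m+1}}$ to turn blue, and let $\gamma$ be its infection path from $v_0$.

Let $j<i\le j+m$. The regions $D_t$ are nested, so $\gamma$ meets $\Gamma_{t_i}$ at a vertex $x_i$. By $G_i$,
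\[
u(x_i)\ge\tau(x_i)>t_i-K>t_j .
\]
As $x_i$ is an ancestor of an endpoint of $e(t_i)$, we get $T(z_{t_i},x_i)\le K+r$. By \eqref{eq:exit}, $x_i\in B(z_{t_i},R/2)$. On the other hand $x^*\notin Q_i$, since $u(x^*)>t_{j+m+1}-K>t_i+2R$. Hence $\gamma$ continues for at least $r$ edges after $x_i$, and these $r$ edges belong to $F$. By (R3) and $\mathcal Y$, one of them has $X_e>\kappa$ and $Y_e>\kappa$. Mark it. By \eqref{eq:sigma}, blue takes time at least $\sigma_0:=\kappa/\Lambda$ to cross it.

We have marked $m$ distinct edges without looking at $Z$. Call a marked edge \emph{improved} if $Z_e\le\delta\beta\sigma_0/2$. Since $\alpha/2\ge\beta$ on $[0,8n]$, an improved edge has crossing time at most $\sigma_0/2$ under $Y'$, for any starting time up to $2n$. The number of improved edges is binomial, with mean at least
\[
cm\delta\beta=cL^6\beta/\log n\ge cK\log^3n .
\]
So it exceeds $2K/\sigma_0$ with probability $1-o(1)$.

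Now follow $\gamma$ in the perturbed process. Recall that $\sigma_e(s)$ is nondecreasing in $s$ and in $Y_e$. By induction, each vertex of $\gamma$ is infected no later than before, so it has positive lead and is still blue. The time saved is nondecreasing along $\gamma$, and it grows by at least $\sigma_0/2$ at every improved edge. Thus with probability $1-o(1)$ the vertex $x^*$ turns blue before time $t_{j+m+1}-K$, and then $G'$ fails.

Hence $\PP(G)+\PP(G')\le1+o(1)$. Together with \eqref{eq:TV} this proves \eqref{eq:34}.
\end{proof}

\section{Limit shape geometry: proof of Proposition~\ref{prop:circle}}\label{sec:circle}

Let $x(\theta)$ be the point of $\partial\mathcal B$ with argument $\theta$. To move from $t\,x(\theta)$ to $2t\,x(\theta')$ in time $t$ one needs speed $\mu(2x(\theta')-x(\theta))$. The next lemma, which holds for every norm on the plane, explains the square root in \eqref{eq:test}.

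\begin{lem}[Half a turn]\label{lem:turn}
There is $C_1$ with the following property. Let $\eta_0,\dots,\eta_{J-1}\in(0,1]$ satisfy $\sum_k\sqrt{\eta_k}\ge C_1$. Then for every $\theta_0$ there are $\theta_0\le\theta_1\le\dots\le\theta_J=\theta_0+\pi$ such that for all $k<J$,
\[
\theta_{k+1}-\theta_k\le1\qquad\text{and}\qquad\mu\big(2x(\theta_{k+1})-x(\theta_k)\big)\le1+\eta_k .
\]
The same holds in the clockwise direction.
\end{lem}

\begin{proof}
The vectors that support $\mu$ at points of $\partial\mathcal B$ form the boundary of the polar body, a closed convex curve. They traverse it monotonically as $\theta$ increases. Let $\nu([\theta,\theta'])$ be the length of the arc that corresponds to $[\theta,\theta']$. This defines a finite measure on the circle. Put
\[
M(\theta):=1+\sup_{0<s\le1}\nu([\theta-s,\theta+s])/s .
\]
By the Hardy--Littlewood maximal inequality, $\{M>a\}$ has measure at most $C/a$. Hence $\int_0^{2\pi}\sqrt M<\infty$.

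Let $0<h\le h_0$, where $h_0\le1$ is a small constant. Write $x=x(\theta)$, $x'=x(\theta+h)$ and $y=2x'-x$. The argument of $y$ is within $Ch$ of $\theta$. Let $p$ and $q$ support $\mu$ at $y$ and $x$ respectively. Since $p\cdot x\le1$ and $q\cdot(x'-x)\le0$,
\begin{equation}\label{eq:step}
\mu(y)-1\le2p\cdot(x'-x)\le2(p-q)\cdot(x'-x)\le Ch\,\nu([\theta-Ch,\theta+Ch])\le Ch^2\inf_{[\theta,\theta+h]}M .
\end{equation}
Given $\theta_k$, increase $h$ from $0$ until either $h=h_0$ or $\mu(y)=1+\eta_k$, and put $\theta_{k+1}=\theta_k+h$. In both cases
\[
\sqrt{\eta_k}\le C\int_{\theta_k}^{\theta_{k+1}}\sqrt M ,
\]
using $M\ge1$ in the first case and \eqref{eq:step} in the second. So $\theta_J\ge\theta_0+\pi$ if $C_1$ is large. Shorter steps also satisfy the constraint, so we may replace each $\theta_k$ by $\min(\theta_k,\theta_0+\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
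Let $C_0=10C_1$, $\eta_k=\beta_k/100$ and $s_k=2^kn\eta_k$. By \eqref{eq:G} we may assume that $\mathcal G(0,20\cdot2^kn,s_k)$ holds for all $k\ge0$. Let $y_0$ witness $\mathcal A_n$, and write $y_0=\rho\,x(\theta_0)$ with $\rho\in[n,3n]$. Take $\theta_k$ from Lemma~\ref{lem:turn}, and let $y_k$ be a lattice point nearest to $2^k\rho\,x(\theta_k)$. Then $y_J=-2^Jy_0$. For $k<J$ we have $u(y_{k+1})\le2^{k+3}n$ and
\[
\Delta(y_k,y_{k+1})\le2^k\rho\,\eta_k+3s_k+C\le7s_k,\qquad 0.9\cdot2^k\rho\le T(y_k,y_{k+1})\le1.1\cdot2^k\rho .
\]

We claim that $\ell(y_k)\ge10s_k$ for all $k\le J$. For $k=0$ we have $\ell(y_0)\ge\beta_0n/6-s_0\ge10s_0$. If the claim holds for $k$, then by Lemma~\ref{lem:lead}(b) the geodesic from $y_k$ to $y_{k+1}$ is blue, and
\[
\ell(y_{k+1})\ge\beta_kT(y_k,y_{k+1})\ge90s_k\ge10s_{k+1}.
\]

By \eqref{eq:exit}, this geodesic stays in $y_{k+1}+1.5\cdot2^k\rho\,\mathcal B$. This convex set avoids the origin and lies in $2^{J+3}n\mathcal B$. So the geodesic is homotopic to the segment $[y_k,y_{k+1}]$ in the punctured plane. We have found a blue path from $y_0$ to $-2^Jy_0$ along which the argument increases by $\pi$. The clockwise construction gives a second one along which it decreases by $\pi$. Together they separate the origin from the complement of $2^{J+3}n\mathcal B$. Since $W_\infty$ is connected, it lies in $B(0,2^{J+3}n)$.
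\end{proof}

\section{Lower bounds}\label{sec:lower}

Here we use a simpler coupling, without the variables $Y_e$. Red crosses $e$ in time $X_e$, and blue crosses it when the integral of $\lambda$ from its starting time reaches $X_e$. We still have $\tau(y)\le\tau(x)+T(x,y)$. Fix a signed coordinate vector $\mathbf e$ with $\mathbf e\cdot v_0\ge1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tail}]
We may assume that $n$ is an integer. Consider the rays $\{-i\mathbf e\}_{i=0}^n$ and $\{v_0+i\mathbf e\}_{i=0}^n$. With probability at least $e^{-Cn}$, all their $2n$ edges have weight at most $1/(100\lambda)$. The $i$-th vertex of each ray is then infected by time $i/(100\lambda)$. We also require, for each $1\le i\le n$, that every self-avoiding path of $i$ non-ray edges from the $i$-th vertex of either ray has weight more than $i/100$. This event is independent of the first, and it fails with probability at most $2\sum_{i\ge1}4^i(i/100)^i/i!<1/2$.

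On these two events the first ray is red and the second is blue. Otherwise, let $x$ be the earliest ray vertex to receive the wrong color, and let $i$ be its index. The previous ray vertex on its infection path lies on the other ray. So the last $i$ edges of this path are non-ray edges. Their weight is at most $\lambda\tau(x)\le i/100$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We adapt Newman's straightness argument~\cite{Newman} to infection paths. Let $t_0$ be a large power of two and let $A=B(0,t_0)$. Color $A\cap\{\mathbf e\cdot x\le0\}$ red and the rest of $A$ blue. Both parts are connected, by the convexity and symmetry of $\mathcal B$. So the process is in this state at time $t_0$ with positive probability, which is bounded below for constant $\lambda\in[1,2]$. Condition on this, set $\tau=t_0$ on $A$, and continue with fresh weights. Infection paths now start at the boundary of $A$. If $x$ precedes $y$ on such a path, then
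\begin{equation}\label{eq:path}
T(x,y)\le\tau(y)-\tau(x)+\int_0^{\tau(y)}\alpha .
\end{equation}

Put $t_k=2^kt_0$ and $s_k=t_k^{2/3}+\int_0^{t_k}\alpha$. By \eqref{eq:G}, with probability at least $1/2$ the events $\mathcal G(0,3t_k,t_k^{2/3})$ hold for all $k\ge1$. We claim that in this case, for a small constant $c_1$ and any $J\ge2$,
\begin{equation}\label{eq:claim}
\sum_{k=1}^J\sqrt{s_k/t_k}\le c_1\quad\Longrightarrow\quad\mathcal R\ge ct_J .
\end{equation}

Assume the bound on the sum and let $1\le k\le J$. Moving radially from $A$ shows that $\tau(y)\le\mu(y)+Cs_k$ for $y\in B(0,3t_k)\setminus A$. Together with \eqref{eq:path} and \eqref{eq:exit}, this shows that
\begin{equation}\label{eq:front}
|\mu(y)-\tau(y)|\le Cs_k\quad\text{for every $y$ on an infection path with $\tau(y)\le t_k$.}
\end{equation}
Now fix $y\notin A$ with $\tau(y)\le t_J$. Let $x_k$ be the last vertex on its infection path with $\tau(x_k)\le t_k$, so that $x_0\in A$ and $x_J=y$. Suppose that $x_{k-1}\ne y$. Then a neighbor of $x_{k-1}$ is infected after time $t_{k-1}$, so $\tau(x_{k-1})\ge t_{k-1}-Cs_k$ and $\mu(x_{k-1})\ge t_k/4$. Let $p$ support $\mu$ at $x_k$. By \eqref{eq:path} and \eqref{eq:front},
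\[
p\cdot x_{k-1}\ge\mu(x_k)-\mu(x_k-x_{k-1})\ge\mu(x_{k-1})-Cs_k .
\]
Hence \eqref{eq:curv} gives $\|\hat x_k-\hat x_{k-1}\|\le C\sqrt{s_k/t_k}$. Summing, $\|\hat y-\hat x_0\|\le Cc_1$. Apply this to $y=\pm\lfloor t_J/(2\mu(\mathbf e))\rfloor\mathbf e$. If $c_1$ is small, then $\mathbf e\cdot x_0$ has the sign of $\mathbf e\cdot y$. So one of these two vertices is blue and the other is red, which proves \eqref{eq:claim}.

In case (a) we have $\sum_j\sqrt{\alpha(2^j)}<\infty$, and
\[
\Big(2^{-k}\int_0^{2^k}\alpha\Big)^{1/2}\le C2^{-k/2}+\sum_{j=0}^{k-1}2^{(j-k)/2}\sqrt{\alpha(2^j)}
\]
is summable in $k$. So for large $t_0$ the hypothesis of \eqref{eq:claim} holds for every $J$, and $\mathcal R=\infty$. In case (b) the sum in \eqref{eq:claim} is at most $Ct_0^{-1/6}+J\sqrt{\lambda-1}$. We fix a large $t_0$ and take $J=\lfloor c_1/(2\sqrt{\lambda-1})\rfloor$.
\end{proof}

\end{document}
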